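\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bor}{\mathfrak{b}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
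\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Contractions along symmetric subgroups]{Contractions of simple modules along symmetric subgroups; PBW degenerations and defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reductive subgroup $K\subset G$ and a closed $K$-orbit on the flag variety define a filtration on each simple $G$-module. For a maximal torus this is the PBW filtration. We prove, in every type, that the associated graded modules are defined by powers of root vectors as soon as the graded coordinate ring is finitely generated and normal. We verify this for all closed orbits of all symmetric subgroups of $\SL_N$ and $\Sp_{2n}$ other than $\SO_N\subset\SL_N$, and for further pairs including ${\tt F}_4\subset{\tt E}_6$. For these pairs we obtain defining relations for all highest weights, a formula for the graded branching multiplicities in terms of the PBW degenerate module, and flat degenerations of flag varieties with rational singularities.
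\end{abstract}

\section{Introduction}
Let $G$ be a simply connected semisimple complex group with Lie algebra $\g$, and fix a Borel subgroup $B=TU$. Let $V_\lambda$ be the simple module with highest weight vector $v_\lambda$. The \emph{PBW degenerate module} $V_\lambda^a$ is the graded space attached to the filtration $\U(\g)_sv_\lambda$. In types {\tt A} and {\tt C}, Feigin, Fourier and Littelmann found its defining relations \cite{FFL11a,FFL11b}: they are the powers $f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}$ of the negative root vectors and their $B$-conjugates. The corresponding degenerate flag varieties were studied in \cite{Fei12,FFL14}, and Balla \cite{Bal20} determined their equations in type {\tt C}.

Now let $K\subset G$ be a connected reductive subgroup such that $B_K=B\cap K$ is a Borel subgroup of $K$. Choosing such a $B$ amounts to choosing a point on a closed orbit $Z=K/B_K$ in $X=G/B$. Consider the filtration
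\[F_sV_\lambda=\U(\kk)\,\U(\g)_s\,v_\lambda .\]
The associated graded space $V_\lambda^c$ is a cyclic module over the Lie algebra $\kk\ltimes\p$, where $\p=\g/\kk$ is an abelian ideal. We call it the \emph{contraction} of $V_\lambda$ along $Z$. It is isomorphic to $V_\lambda$ as a $K$-module, so it puts a grading on the branching multiplicities.

For $K=T$ one recovers $V^a_\lambda$. For $K$ diagonal in $G=K\times K$ one gets the fusion product of two simple modules \cite{FL99}, for which a presentation was conjectured by E.~Feigin; see \cite{Fou15,DFA26}. For the fixed group of a diagram involution one gets graded evaluation modules of a twisted current algebra. Presentations of modules of this last kind were obtained for special highest weights, by comparison with Demazure modules \cite{FK13,KV16}.

Our first goal is to find the defining relations of $V_\lambda^c$ for all $\lambda$ and all closed orbits $Z$, when $(G,K)$ is one of the following pairs.
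\begin{enumerate}
\item[(I)] $(\SL_N,\mathrm S(\GL_p\times\GL_q))$, $(\Sp_{2n},\Sp_{2p}\times\Sp_{2q})$, $(\Sp_{2n},\GL_n)$, $(\Spin_{2n},\widetilde{\GL}_n)$.
\item[(II)] $(\SL_{2n},\Sp_{2n})$, $(\Spin_{2n},\Spin_{2n-1})$, $({\tt E}_6,{\tt F}_4)$.
\end{enumerate}
Here $G$ is simple of rank at least two. These lists contain every symmetric pair of type {\tt A} or {\tt C} in these ranks except $(\SL_N,\SO_N)$. Write $\bar x$ for the image of $x\in\g$ in $\p$, and put $L_\lambda=\U(\kk)v_\lambda$, a simple $K$-module. We prove:

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
For the pairs in {\rm (I)} and {\rm (II)}, the module $V^c_\lambda$ is the quotient of $S(\p)\otimes L_\lambda$ by the relations
\begin{equation}\label{eqn:relations}
\bar x\,v_\lambda=0\quad(x\in\bor),\qquad\quad
\bar x^{\,\langle\lambda,\alpha^\vee\rangle+1}v_\lambda=0\quad(\alpha>0,\ x\in\Ad(B)f_\alpha).
\end{equation}
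\end{theorem}

It follows that the single module $V_\lambda^a$ determines the graded branching rules for all these subgroups of $G$ (Corollary \ref{cor:branching}). The exception is needed, since the statement is false for $\SO_3\subset\SL_3$ (Example \ref{exa:so3}).

Our second goal is to explain why powers of root vectors suffice. The proofs in \cite{FFL11a,FFL11b} construct a monomial basis. We use the geometry of the algebra $A=\bigoplus_\lambda(V^c_\lambda)^*$ instead, and this works in every type.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:B}
Let $G$, $K$ and $Z$ be arbitrary, and suppose that $A$ is finitely generated. Then \eqref{eqn:relations} are defining relations of $V^c_\lambda$ for all $\lambda$ if and only if $A$ is normal.
\end{theorem}

The main point is that each boundary divisor of $\Spec A$ produces a family of rational curves on $X$ which sweeps out as large a subvariety as its degree permits. Only translates of root curves can do this. To apply Theorem \ref{thm:B}, we give a condition on initial monomials which implies that $A$ is finitely generated and normal, and we check it with explicit minors.

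Several ingredients come from earlier work. Anticanonical divisors of maximal multiplicity were introduced for the diagonal in $X\times X$ by Lakshmibai, Mehta and Parameswaran \cite{LMP98}, and our minors are modelled on those of Lauritzen and Thomsen \cite{LT11}. The passage to the Cox ring is a variant of results in \cite{Bro13,GOST15}. The dimension bound for rational curves is a form of a theorem of Buch and Mihalcea \cite{BM15}. For fusion products, the algebra $A$ is studied in \cite{DFA26}. We do not determine generators or monomial bases of $A$, and we do not treat the remaining orthogonal and exceptional symmetric pairs.

The paper has the following structure. Section \ref{sec:prelim} sets up the degeneration. Section \ref{sec:relations} contains the proof of Theorem \ref{thm:B}. Section \ref{sec:normal} gives the condition for normality, and Section \ref{sec:pairs} verifies it and draws the consequences.

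\section{Preliminaries; Filtrations and Normal Cones}\label{sec:prelim}
In this section we realise the duals of the contracted modules as spaces of functions. We put $\q=\g/(\kk+\bor)$. This is the normal space to $Z$ at the base point, and we denote its dimension by $r$.

\subsection{The Graded Coordinate Ring; a Brief Description}
Let $R=\C[G/U]=\bigoplus_\lambda R_\lambda$, where $R_\lambda=V_\lambda^*$ and $f(g)=\langle f,gv_\lambda\rangle$. The variety $G/U$ is the union of the open sets $\{h\ne0\}\subset\Spec R$ for $h\in R_\rho$, and its complement has codimension at least two.

Let $F^sR$ consist of the functions which vanish to order at least $s$ along $\hat Z=KB/U$. Then $F^sR_\lambda$ is the annihilator of $F_{s-1}V_\lambda$. Define
\[\R=\bigoplus_{s\in\mathbb Z}F^sR\;t^{-s}\subset R[t,t^{-1}],\qquad A=\R/t\R=\bigoplus_\lambda A_\lambda .\]
Thus $A_\lambda=(V^c_\lambda)^*$. The order of vanishing is a valuation, so $A$ is a domain. For $f\in F^sR_\lambda$, let $\bar f(x)$ be the coefficient of $u^s$ in $f(\exp ux)$. This is a homogeneous polynomial of degree $s$ on $\q$, which we call the \emph{leading form} of $f$.

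\subsection{Deformation to the Normal Cone}\label{subsec:cone}
Put $Y=\Spec\R$ and $Y_0=\{t=0\}=\Spec A$. Let $Y^\circ$ be the preimage of $G/U$ under $Y\to\Spec R$. It is the deformation of $G/U$ to the normal cone of the smooth subvariety $\hat Z$. Hence $Y_0^\circ=Y_0\cap Y^\circ$ is the normal bundle of $\hat Z$. Its points are the limits
\[[k,x,\tau]=\lim_{t\to0}\,\big(k\exp(tx)\tau U,\ t\big),\qquad k\in K,\ x\in\g,\ \tau\in T,\]
and they depend only on the image of $x$ in $\q$.

The torus $\TT=T\times\C^*$ acts on $Y$. The function $ft^{-s}$ with $f\in F^sR_\lambda$ has weight $(\lambda,-s)$. For a cocharacter $d$ of $T$ put $\eta_d(u)=(d(u),u)$, so that
\begin{equation}\label{eqn:eta}
\eta_d(u)\,[k,x,\tau]=[k,\ u^{-1}x,\ \tau d(u)].
\end{equation}
Each $y\in\g$ maps $F^sR$ to $F^{s-1}R$. It therefore induces a locally nilpotent derivation of $A$, and these derivations commute. So the vector group $(\g,+)$ acts on $Y_0$, by what we call \emph{translations}. They preserve $Y_0^\circ$, where $y$ sends $[k,x,\tau]$ to $[k,x+\Ad(k)^{-1}y,\tau]$.

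\subsection{The Module Defined by the Relations}
Let $M_\lambda$ be the quotient of $S(\p)\otimes L_\lambda$ by the $\kk\ltimes\p$-submodule generated by \eqref{eqn:relations}. For $x\in\Ad(B)f_\alpha$ we have $x^{\langle\lambda,\alpha^\vee\rangle+1}v_\lambda=0$ in $V_\lambda$. So $M_\lambda$ surjects onto $V^c_\lambda$.

\begin{definition}
Let $J_\lambda\subset S(\q)$ be the ideal generated by the images of the powers $x^{\langle\lambda,\alpha^\vee\rangle+1}$, for $\alpha>0$ and $x\in\Ad(B)f_\alpha$. We view its elements as differential operators with constant coefficients on $\q$. Let $\tilde A_\lambda$ be the space of regular functions $\phi$ on $Y_0^\circ$ of $T$-weight $\lambda$ such that $J_\lambda$ kills the polynomial $x\mapsto\phi[k,x,1]$ for every $k\in K$.
\end{definition}

The ideal $J_\lambda$ is $B_K$-stable and has finite codimension. So $\tilde A_\lambda$ is the space of sections of a vector bundle on $Z$, and it is finite dimensional. It is stable under $\TT$ and under translations.

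Since $M_\lambda=\U(\kk)S(\p)v_\lambda$, a functional $\ell\in M_\lambda^*$ is determined by the function $[k,x,\tau]\mapsto\lambda(\tau)\,\ell(k\exp(\bar x)v_\lambda)$. This function lies in $\tilde A_\lambda$, and for $\ell\in A_\lambda$ it is the restriction of $\ell$ to $Y_0^\circ$. We obtain
\begin{equation}\label{eqn:sandwich}
A_\lambda\subset M_\lambda^*\subset\tilde A_\lambda .
\end{equation}

\section{Normality; Boundary Divisors and Defining Relations}\label{sec:relations}
In this section $G$, $K$ and $Z$ are arbitrary. We assume that $A$ is finitely generated. Then so is $\R$, because the filtration on each $R_\lambda$ is finite.

\subsection{Rational Curves on the Flag Variety}
The degree of a map $\PP^1\to X$ is a nonnegative combination $d$ of simple coroots. As $X$ is homogeneous, the scheme of maps of degree $d$ is smooth. So is the subscheme of maps with $0\mapsto eB$, which has pure dimension $\langle2\rho,d\rangle$.

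\begin{lemma}[compare \cite{BM15}]\label{lem:curves}
Let $\mathcal M$ be a component of the space of maps of degree $d\neq0$ with $0\mapsto eB$. Let $\Gamma$ be the closure of the union of their images. Then $\dim\Gamma\le\langle2\rho,d\rangle-1$. If equality holds, there is a root $\alpha>0$ such that $d$ is a multiple of $\alpha^\vee$ and
\[\varphi'(0)\in\overline{B\cdot\C f_\alpha}\subset\g/\bor\qquad\text{for all }\varphi\in\mathcal M.\]
\end{lemma}
\begin{proof}
The component $\mathcal M$ is stable under $B$ and under the automorphisms of $\PP^1$ which fix $0$. So $\Gamma$ is a Schubert variety $\overline{BwB/B}$ with $w\ne e$, and evaluation at $\infty$ maps $\mathcal M$ dominantly to $\Gamma$. The fibre $\mathcal M_w$ over $wB$ has pure dimension $\langle2\rho,d\rangle-\dim\Gamma$, and $B\mathcal M_w$ is dense in $\mathcal M$. Rescaling the parameter acts on $\mathcal M_w$ with finite stabilisers, which gives the inequality.

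If $\dim\mathcal M_w=1$, the maps in $\mathcal M_w$ have only finitely many images. Each image is then a $T$-stable curve through $eB$ and $wB$. Hence $w=s_\alpha$ for some $\alpha>0$, and each image is the root curve of $\alpha$. This curve has degree $\alpha^\vee$ and tangent line $\C f_\alpha$ at $eB$. The claim follows from the density of $B\mathcal M_w$.
\end{proof}

\subsection{Smooth Points of the Boundary}
\begin{lemma}\label{lem:fixed}
Let $\xi\notin Y_0^\circ$ be a smooth point of $Y_0$. Then some translate of $\xi$ is fixed by $\eta_d$, where $d\ne0$ is a nonnegative integral combination of simple coroots.
\end{lemma}
\begin{proof}
Put $O=\C[[t]]$. The flat map $t\colon Y\to\mathbb A^1$ is smooth at $\xi$. So it has a formal section through $\xi$ whose generic point is a $\C((t))$-point of $G/U$. By the Iwasawa decomposition, this point can be written as
\[\exp(t\,y(t))\,g\,d(t)\,U,\qquad y(t)\in\g\otimes O,\quad g\in G,\]
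for a cocharacter $d$. The operators $\exp(\pm t\,y(t))$ preserve the $O$-algebra generated by the elements $ft^{-s}$, $f\in F^sR$. Modulo $t$ they act as the translations by $\pm y(0)$. Hence $g\,d(t)U$ also extends to a formal section, which passes through a translate $\xi'$ of $\xi$. In other words,
\[\xi'=\lim_{u\to0}\eta_d(u)\,(gU,1).\]
So $\eta_d$ fixes $\xi'$. The existence of the limit gives $\langle\lambda,d\rangle\ge0$ for all dominant $\lambda$. If $d$ were zero, then $\xi'$ would lie in $Y_0^\circ$.
\end{proof}

\subsection{Defining Relations}
\begin{theorem}\label{thm:criterion}
Suppose that $A$ is finitely generated. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is normal;
\item[(ii)] $A_\lambda=\tilde A_\lambda$ for all dominant $\lambda$;
\item[(iii)] $M_\lambda\simeq V^c_\lambda$ for all dominant $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (i)$\Rightarrow$(ii). Suppose that $\tilde A_\lambda\neq A_\lambda$. By normality, some element of $\tilde A_\lambda$ has a pole along a prime divisor $D\subset Y_0\setminus Y_0^\circ$. Let $m>0$ be the largest order of such a pole. Let $D^\circ$ be the set of points $\xi\in D$ with the following properties:
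\begin{itemize}
\item $Y_0$ and $D$ are smooth at $\xi$, and no other component of $Y_0\setminus Y_0^\circ$ contains $\xi$;
\item $z^m\phi$ is a unit at $\xi$ for some $\phi\in\tilde A_\lambda$, where $z$ is a local equation of $D$.
\end{itemize}
This set is open and dense in $D$, and it is stable under $\TT$ and translations. For a contradiction, it is enough to find a path in $Y_0^\circ$ which converges to a point of $D^\circ$ and along which every $\phi\in\tilde A_\lambda$ is bounded.

\smallskip\noindent\emph{Step 1: local coordinates.}
There are only countably many cocharacters. So by Lemma \ref{lem:fixed} there are $\eta=\eta_d$ and a component $\F$ of the fixed locus of $\eta$ in $D^\circ$ such that translation $\g\times\F\to D$ is dominant. At a general point $\xi\in\F$ we then have $T_\xi D=T_\xi\F+\g\cdot\xi$. The derivations defined by $\g$ raise the $\eta$-weight of a function by one. Hence the cotangent space of $D$ at $\xi$ has only the weights $0$ and $-1$.

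Choose $\eta$-homogeneous elements of $\R$ which form local coordinates on $Y$ at $\xi$, as follows: $t$, of weight $1$; an element $z$, of some weight $e$, with $D=\{t=z=0\}$ near $\xi$; $a$ elements of weight $0$; and $b$ elements of weight $-1$.

We claim that $e>0$. Setting all coordinates but $z$ to zero defines an $\eta$-stable curve through $\xi$, which meets $Y_0^\circ$. Some $h\in R_\rho$ is nonzero on this curve. If it vanishes to order $j$ at $\xi$, then $je=\langle\rho,d\rangle>0$. This proves the claim.

Let $\omega$ be a $G$-invariant volume form on $G/U$. It has $T$-weight $2\rho$. The form $t^{-r}dt\wedge\omega$ is regular and nowhere zero on $Y^\circ$. The complement of $Y^\circ$ in $Y$ has codimension at least two, so the form is also regular and nonzero at the smooth point $\xi$. Comparing $\eta$-weights gives $1-r+\langle2\rho,d\rangle=1+e-b$, that is,
\begin{equation}\label{eqn:weights}
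r-b=\langle2\rho,d\rangle-e .
\end{equation}

\smallskip\noindent\emph{Step 2: a family of curves.}
Consider the component through $\xi$ of the zero set of the $b$ coordinates of weight $-1$. Its coordinate ring embeds in its completed local ring at $\xi$, so it has no negative weights. Localise in weight zero. By the graded Nakayama lemma, the ring is then generated over its part of weight zero by $t$ and $z$, and these are algebraically independent for dimension reasons. Thus, after shrinking $\F$, we have an $\eta$-equivariant embedding
\[\F\times\mathbb A^2\hookrightarrow Y,\]
where $(t,z)$ are the coordinates on $\mathbb A^2$, and $(\xi,0,z)\in Y_0^\circ$ for all $\xi\in\F$ and $z\ne0$.

The curve $t\mapsto(\xi,t,1)$ projects to a map $\varphi_\xi\colon\PP^1\to X$ with $\varphi_\xi(0)\in Z$. A function in $R_\mu$ has weight $\langle\mu,d\rangle$, so on this curve it is a polynomial in $t$ of degree at most $\langle\mu,d\rangle$. Hence $\varphi_\xi$ has degree $d'\le d$. Write $\varphi_\xi(0)=kB$ with $k\in K$, and let $x\in\g/\bor$ be the derivative of $k^{-1}\varphi_\xi$ at $0$. Then $(\xi,0,1)=[k,x,\tau]$ for some $\tau\in T$. The path $\eta(u)[k,x,\tau]$ converges to $\xi$ as $u\to0$, and by \eqref{eqn:eta}
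\begin{equation}\label{eqn:path}
\phi\big(\eta(u)[k,x,\tau]\big)=u^{\langle\lambda,d\rangle}\,\phi[k,u^{-1}x,\tau]\qquad(\phi\in\tilde A_\lambda).
\end{equation}
If $x$ maps to zero in $\q$, this is bounded and we are done. So assume that it does not, for every $\xi\in\F$. Then $d'\ne0$. If $u^e=1$, then $\eta(u)$ fixes $(\xi,0,1)$, and \eqref{eqn:eta} forces $u=1$. Therefore $e=1$.

\smallskip\noindent\emph{Step 3: the curves are limits of translated root curves.}
Shrink $\F$ so that the maps $\varphi_\xi$ form a morphism $\F\times\PP^1\to X$. They then lie in one component of the space of maps. Since $B$ is connected, all the maps $k^{-1}\varphi_\xi$ lie in one component $\mathcal M$ as in Lemma \ref{lem:curves}. So the curves $\varphi_\xi$ lie in $K\Gamma$, which has dimension at most $\dim Z+\dim\Gamma$.

On the other hand, the points $(\xi,1,z)$ form a subvariety of codimension $b$ in $\{t=1\}=\Spec R$. For $z\ne0$ such a point lies in the $\eta$-orbit of $(\xi,z^{-1},1)$. So a general one lies in $G/U$ and maps to the image of $\varphi_\xi$. The curves therefore sweep out a subset of codimension at most $b$ in $X$. With \eqref{eqn:weights} we get
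\[\dim\Gamma\ \ge\ r-b\ =\ \langle2\rho,d\rangle-1\ \ge\ \langle2\rho,d'\rangle-1 .\]
By Lemma \ref{lem:curves}, $x\in\overline{B\cdot\C f_\alpha}$ for a root $\alpha$ with $\alpha^\vee\le d$. Then $x^{\langle\lambda,\alpha^\vee\rangle+1}$ maps into $J_\lambda$. So $\phi[k,u^{-1}x,\tau]$ has degree at most $\langle\lambda,d\rangle$ in $u^{-1}$, and \eqref{eqn:path} is bounded. This contradiction proves (ii).

\smallskip
For (ii)$\Rightarrow$(i), consider the functions on $Y_0^\circ$ which are bounded as $u\to0$ along all the paths
\[[k,\ y+u^{-1}x,\ \tau\alpha^\vee(u)],\qquad k\in K,\ y\in\g,\ \tau\in T,\ \alpha>0,\ x\in\Ad(B)f_\alpha .\]
They form a $T$-stable subring, which is integrally closed in the normal domain $\C[Y_0^\circ]$. Its part of weight $\lambda$ is $\tilde A_\lambda$ if $\lambda$ is dominant, and is zero otherwise. So (ii) implies that $A$ is normal.

Finally, (ii) implies (iii) by \eqref{eqn:sandwich}. For the converse it suffices to show that $M_\lambda^*=\tilde A_\lambda$. Let $\Phi$ be the graded dual of $S(\p)\otimes L_\lambda$, viewed as the polynomial maps $\p\to L_\lambda^*$. For $\phi\in\tilde A_\lambda$ and $y\in\p$, the function $k\mapsto\phi[k,\Ad(k)^{-1}y,1]$ transforms by $\lambda$ under $B_K$. By the Borel--Weil theorem it is an element of $L_\lambda^*$. This defines $\ell\in\Phi$ with $\ell(k\exp(\bar x)v_\lambda)=\phi[k,x,1]$. The right side depends only on the image of $x$ in $\q$ and is killed by $J_\lambda$. So $\ell$ vanishes on the submodule generated by \eqref{eqn:relations}, and $\phi\in M_\lambda^*$.
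\end{proof}

\section{Initial Monomials; a Condition for Normality}\label{sec:normal}
From now on we assume $r\ge2$, which holds for the pairs in (I) and (II). For klt and plt pairs we refer to \cite{KM98}.

\begin{definition}\label{def:admissible}
The orbit $Z$ is \emph{admissible} if there are linear coordinates $y_1,\dots,y_r$ on $\q$, a monomial order, functions $f_i\in F^{s_i}R_{\mu_i}$ with nonzero leading forms, and rational numbers $a_i\ge0$ such that
\[\prod_i\operatorname{in}(\bar f_i)^{a_i}=y_1\cdots y_r\qquad\text{and}\qquad 2\rho-\sum_ia_i\mu_i\ \text{ is regular dominant.}\]
\end{definition}

Let $\tilde X$ be the blow-up of $X$ along $Z$, with exceptional divisor $E$. We identify weights with divisor classes on $X$ and on $\tilde X$. Then $-(K_{\tilde X}+E)=2\rho-rE$.

\begin{lemma}\label{lem:plt}
If $Z$ is admissible, there is a $\mathbb Q$-divisor $\Delta\ge0$ such that $(\tilde X,E+\Delta)$ is plt and $-(K_{\tilde X}+E+\Delta)$ is ample.
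\end{lemma}
\begin{proof}
Put $\mu=\sum a_i\mu_i$, and let $m$ be a common denominator of the $a_i$. The function $f=\prod f_i^{ma_i}$ is a section of $m(\mu-rE)$, and $\operatorname{in}(\bar f)=(y_1\cdots y_r)^m$. Let $\Theta$ be a general member of the linear system spanned by $Kf$, and put $\Delta=\frac{1-\ep}{m}\Theta$. Then
\[-(K_{\tilde X}+E+\Delta)=(2\rho-\mu)+\ep\mu-\ep rE,\]
which is ample for small rational $\ep>0$.

The fibre of $E\to Z$ over the base point is $\PP(\q)$. On it, the divisor $\frac{1-\ep}{m}\operatorname{div}\bar f$ degenerates under a one-parameter subgroup to $1-\ep$ times the sum of the coordinate hyperplanes. So it is klt. By the restriction theorem for multiplier ideals and $K$-invariance, the restriction of our linear system to $E$ has trivial multiplier ideal with exponent $\frac{1-\ep}m$. This exponent is less than one, so the same holds for a general member \cite[Sections 9.2 and 9.5]{Laz04}. Thus $(E,\Delta|_E)$ is klt.

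By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(\tilde X,E+\Delta)$ is plt near $E$. So $E$ is a connected component of its non-klt locus. This locus is connected by Nadel vanishing, since $-(K_{\tilde X}+E+\Delta)$ is ample. Hence the pair is plt everywhere.
\end{proof}

\begin{proposition}\label{pro:normal}
If $Z$ is admissible, then $A$ is finitely generated and normal, and it has rational singularities.
\end{proposition}
\begin{proof}
The ring $\R$ is the Cox ring of $\tilde X$, and $t$ is the canonical section of $E$. By Lemma \ref{lem:plt} and \cite[Corollary 1.3.2]{BCHM10}, $\R$ is finitely generated. It is factorial \cite{EKW04}, and outside a subset of codimension at least two, $Y$ is a principal $\TT$-bundle over $\tilde X$. We show that $(Y,Y_0)$ is plt. Then $Y_0$ is normal and klt, and so has rational singularities \cite[5.51, 5.50 and 5.22]{KM98}.

Choose a general ample $\mathbb Q$-divisor $H\ge0$ such that $(\tilde X,E+\Delta+H)$ is plt and $K_{\tilde X}+E+\Delta+H\sim_{\mathbb Q}0$. Let $\hat\Delta$ and $\hat H$ be the corresponding divisors on $Y$. Take a rational $l$-canonical form on $\tilde X$ with divisor $-l(E+\Delta+H)$. Multiplying by the $l$-th power of the invariant volume form of $\TT$ gives a form on $Y$ with divisor $-l(Y_0+\hat\Delta+\hat H)$.

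Let $v$ be the valuation of a $\TT$-stable prime divisor over $Y$. Its restriction $\bar v$ to $\C(\tilde X)$ is trivial or a multiple of a divisorial valuation. Moreover, $v$ is monomial in a uniformiser of $\bar v$ and the characters of $\TT$. Computing log discrepancies with the two forms, we find
\[a(v;Y,Y_0)=a(\bar v;\tilde X,E+\Delta+H)+v(\hat\Delta+\hat H).\]
Both terms on the right are nonnegative. Suppose that both vanish. Then $\bar v=n\ord_E$ with $n\ge0$. So there is a linear function $\chi$ on $\operatorname{Pic}\tilde X$ with
\[v(h)=n\ord_t(h)+\chi(\deg h)\]
for all homogeneous $h\in\R$. As $v\ge0$ on $\R$, the function $\chi$ is nonnegative on very ample classes. It vanishes on the ample class $H$, so $\chi=0$. Thus $v=\ord_{Y_0}$. Therefore every exceptional divisor of a $\TT$-equivariant log resolution has positive log discrepancy, and $(Y,Y_0)$ is plt.
\end{proof}

\section{Symmetric Pairs; Minors and Branching Rules}\label{sec:pairs}
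In this section we show that all closed orbits of the pairs in (I) and (II) are admissible.

\subsection{Minors as Leading Forms}
Let $W$ be a finite dimensional $G$-module and $W_0$ a $B$-stable subspace of dimension $m$. Let $w$ span $\bigwedge^mW_0$, and let $\mu$ be its weight. Each $x\in\g$ induces a linear map $W_0\to W/W_0$.

\begin{lemma}\label{lem:minors}
\begin{enumerate}
\item[(i)] Suppose that $W=W'\oplus W''$ as a $K$-module and that $W_0=W_0'\oplus W_0''$ accordingly. Then every $j\times j$ minor of the block $x\colon W_0'\to W''/W_0''$ is the leading form of an element of $F^jR_\mu$.
\item[(ii)] Let $\sigma$ be an involution of $G$ which preserves $B$ and $T$ and fixes $K$ pointwise. Then every $j\times j$ minor of $x-\sigma x\colon W_0\to W/W_0$ is the leading form of an element of $F^jR_{\mu+\sigma\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take the Pl\"ucker coordinate of $gw$ in which the $j$ basis vectors of $W_0'$ indexing the columns are replaced by the $j$ basis vectors of $W''$ indexing the rows. The degree in $W''$ is preserved by $\kk$, and $\g$ changes it by at most one. So this coordinate vanishes on $\U(\kk)\U(\g)_{j-1}w$. Its leading form is the minor, up to sign.

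(ii) For $\xi\in\bigwedge^{m-j}W^*$ and $\xi'\in\bigwedge^{m+j}W^*$ put
\[f(g)=\langle\xi',\ \iota_\xi(gw)\wedge\sigma(g)w\rangle ,\]
where $\iota$ is contraction. Then $f\in R_{\mu+\sigma\mu}$. Note that $\iota_\xi(gw)\in\bigwedge^jgW_0$. For $g=k\exp(ux)$ and $v\in W_0$ we have
\[gv=\sigma(g)v+u\,k(x-\sigma x)v+O(u^2).\]
Hence $f(g)=O(u^j)$. Let $\xi$ be dual to the basis vectors of $W_0$ which do not index columns. Let $\xi'$ be dual to the basis of $W_0$ together with the vectors indexing the rows. Then $\bar f$ is the minor, up to sign.
\end{proof}

For a classical group, let $e_1,\dots,e_N$ be a weight basis of the vector representation in which $B$ is upper triangular, and put $\bar i=N+1-i$. For $i<j$, we write $y_{ij}$ for the matrix entry which sends $e_i$ to $e_j$. Give it the weight $(j-i)^2$. This is compatible with the identifications $y_{ij}=\pm y_{\bar j\bar i}$ below. We use a monomial order which refines this weight.

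A set of pairs $(i_1,j_1),\dots,(i_s,j_s)$ is \emph{nested at $k$} if
\[i_s<\dots<i_1\le k<j_1<\dots<j_s .\]
Take $W_0=\operatorname{span}(e_1,\dots,e_k)$, and consider the minor with columns $i_l$ and rows $j_l$. By the rearrangement inequality, $\prod_ly_{i_lj_l}$ is its unique term of largest weight. So this is its initial monomial, provided that none of the factors is zero.

\subsection{The Pairs of Equal Rank}
\begin{proposition}\label{pro:I}
For the pairs in {\rm (I)}, every closed orbit is admissible.
\end{proposition}
\begin{proof}
The vector representation splits under $K$ as $W_+\oplus W_-$. Since $B_K$ contains a maximal torus of $G$, we may assume $e_i\in W_{s_i}$ for certain signs $s_i$. The dual of $\q$ is spanned by the $y_{ij}$ with $i<j$ and $s_i\ne s_j$.

For a sign $s$ and $1\le k<N$, define a set $P_k^s$ as follows. Pair the $l$-th last index of sign $s$ in $[1,k]$ with the $l$-th first index of sign $-s$ in $[k+1,N]$, for all $l$ for which both exist. This set is nested at $k$. The set $P_k^{-s_k}$ does not involve $k$. So it is also nested at $k-1$, and it is empty for $k=1$.

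Each pair $i<j$ with $s_i=s=-s_j$ lies in exactly one $P_k^s$. Indeed, the difference
\[\#\{l\in[i,k]:s_l=s\}-\#\{l\in[k+1,j]:s_l=-s\}\]
grows by one with $k$. It is at most $0$ for $k=i$ and at least $0$ for $k=j-1$.

We now select sets $P_k^s$ which contain each coordinate of $\q$ exactly once. For $\SL_N$ we take all of them. In the other cases $N=2n$ and $y_{ij}=\pm y_{\bar j\bar i}$, and this symmetry exchanges the indices $k$ and $N-k$. We take both sets for each $k<n$, and treat $k=n$ as follows.
\begin{itemize}
\item For $\Sp_{2p}\times\Sp_{2q}$ we have $s_{\bar i}=s_i$. The symmetry exchanges $P_n^+$ and $P_n^-$, and we take $P_n^{s_n}$.
\item For $\GL_n$ we have $s_{\bar i}=-s_i$, and $P_n^\pm$ consist of the pairs $(i,\bar i)$. For $\Sp_{2n}$ we take both sets. For $\Spin_{2n}$ we have $y_{i\bar i}=0$ and take neither.
\end{itemize}

Put $\pi_k=\ep_1+\dots+\ep_k$. By Lemma \ref{lem:minors}(i), each of these sets, when nested at $k$, gives a function of weight $\pi_k$ with the corresponding initial monomial. Use $P_k^{s_k}$ at $k$ with coefficient $1$. Use $P_k^{-s_k}$ at $k$ with coefficient $1-\frac1k$, and at $k-1$ with coefficient $\frac1k$. Every coordinate then has total exponent one. The total coefficient of $\pi_k$ is at most
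\[2-\frac1k+\frac1{k+1}<2 .\]
Here $\pi_k=\omega_k$, except that $\pi_{n-1}=\omega_{n-1}+\omega_n$ for $\Spin_{2n}$. In that case $\pi_n$ is not used.
\end{proof}

\subsection{The Fixed Groups of Diagram Involutions}
For the pairs in (II), $K$ is the fixed group of a diagram involution $\sigma$, and the closed orbit is unique.

\begin{proposition}\label{pro:II}
For the pairs in {\rm (II)}, the closed orbit is admissible.
\end{proposition}
\begin{proof}
\emph{The pair $(\SL_{2n},\Sp_{2n})$.} The entries of $x-\sigma x$ satisfy $y_{ij}=\pm y_{\bar j\bar i}$ and $y_{i\bar i}=0$. Those with $i<j$ and $i+j\le2n$ are coordinates on $\q$. Put $P_m=\{(i,j):i<j,\ i+j=m\}$ for $3\le m\le2n$. Then $P_{2k+1}$ is nested at $k$, and $P_{2k+2}$ is nested at both $k$ and $k+1$. By Lemma \ref{lem:minors}(ii), a set nested at $k$ gives a function of weight $\omega_k+\omega_{2n-k}$.

For $1\le k<n$, use $P_{2k+1}$ at $k$ with coefficient $1$. Use $P_{2k+2}$ at $k$ with coefficient $1-\frac kn$, and at $k+1$ with coefficient $\frac kn$. The total coefficient of $\omega_k$ is $2-\frac1n$ for $k\ne n$, and $2-\frac2n$ for $k=n$.

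\smallskip\noindent\emph{The pair $(\Spin_{2n},\Spin_{2n-1})$.} Apply Lemma \ref{lem:minors}(i) to $\C^{2n}=\C^{2n-1}\oplus\C$ and $W_0=\operatorname{span}(e_1,\dots,e_k)$, for $k<n$. The entries which send $e_k$ to the last summand are coordinates on $\q$. Use each once. The total weight is $\pi_1+\dots+\pi_{n-1}=\rho$.

\smallskip\noindent\emph{The pair $({\tt E}_6,{\tt F}_4)$.} We use Bourbaki's numbering. We have $\g=\kk\oplus\g^{-\sigma}$, and the nonzero weights of $\g^{-\sigma}$ are the short roots of ${\tt F}_4$, each with multiplicity one. The positive short roots are $\ep_1,\dots,\ep_4$ and
\[\beta_S=\tfrac12\Big(\ep_1+\sum_{i\in S}\ep_i-\sum_{i\in\{2,3,4\}\setminus S}\ep_i\Big),\qquad S\subset\{2,3,4\}.\]
Let $y_i$ and $z_S$ be the corresponding twelve coordinates on $\q$.

The three highest root vectors of ${\tt E}_6$ lie in $\kk$ and have weights $\ep_1+\ep_2$, $\ep_1+\ep_3$, $\ep_1+\ep_4$. The first one, two or three of them span a $B$-stable subspace $W_0\subset\g$, with $\mu=\omega_2$, $\omega_4$ or $\omega_3+\omega_5$ respectively. The entry of $\operatorname{ad}x$ from weight $\ep_1+\ep_i$ to a short root $\gamma$ is a nonzero multiple of the coordinate of $\ep_1+\ep_i-\gamma$ if this is a positive short root. Otherwise it is zero. Up to nonzero constants in the entries, seven of the rows are:
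\[
\begin{array}{c|ccc}
\gamma&\ep_1+\ep_2&\ep_1+\ep_3&\ep_1+\ep_4\\\hline
\ep_1&y_2&y_3&y_4\\
\ep_2&y_1&0&0\\
\beta_{234}&z_2&z_3&z_4\\
\beta_{23}&z_{24}&z_{34}&0\\
\beta_{24}&z_{23}&0&z_{34}\\
\beta_{2}&z_{234}&0&0\\
\beta_{3}&0&z_{234}&0
\end{array}
\]
The roots $\alpha_1$ and $\alpha_1+\alpha_3$ restrict to $\beta_\emptyset$ and $\beta_4$. So Lemma \ref{lem:minors}(ii), applied to the highest line of $V_{\omega_1}$, realises $z_\emptyset$ and $z_4$ in weight $\omega_1+\omega_6$. Choose a monomial order with $y_3z_2>y_2z_3$, and use the following functions:
\[
\begin{array}{l|l|l|l}
\text{rows}&\text{initial monomial}&\mu_i&a_i\\\hline
\ep_2,\ \beta_{23},\ \ep_1&y_1z_{34}y_4&\omega_3+\omega_5&1\\
\beta_3,\ \beta_{23},\ \beta_{234}&z_{234}z_{24}z_4&\omega_3+\omega_5&3/4\\
\beta_{24},\ \beta_{234}&z_{23}z_3&\omega_3+\omega_5&1/8\\
\beta_{24},\ \beta_{234}&z_{23}z_3&\omega_4&7/8\\
\ep_1,\ \beta_{234}&y_3z_2&\omega_4&1\\
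\ep_1&y_2&\omega_2&1\\
\beta_{23}&z_{24}&\omega_2&1/4\\
\beta_{2}&z_{234}&\omega_2&1/4\\
&z_\emptyset&\omega_1+\omega_6&1\\
&z_4&\omega_1+\omega_6&1/4
\end{array}
\]
Here a minor with $j$ rows is taken in the first $j$ columns. Each of the twelve coordinates has total exponent one, and
\[\sum a_i\mu_i=\tfrac54(\omega_1+\omega_6)+\tfrac32\,\omega_2+\tfrac{15}8(\omega_3+\omega_4+\omega_5).\qedhere\]
\end{proof}

\subsection{Defining Relations and Consequences}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(G,K)$ be a pair in {\rm (I)} or {\rm (II)}, and let $Z$ be any closed orbit. Then $A$ is finitely generated and normal, with rational singularities. For every dominant $\lambda$ we have $A_\lambda=\tilde A_\lambda$, and \eqref{eqn:relations} are defining relations of $V^c_\lambda$.
\end{theorem}
\begin{proof}
The orbit is admissible by Propositions \ref{pro:I} and \ref{pro:II}. Apply Proposition \ref{pro:normal} and Theorem \ref{thm:criterion}.
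\end{proof}

The PBW degenerate module $V_\lambda^a$ is a cyclic $S(\g/\bor)$-module with a compatible action of $B$. Let $Q_\lambda=V^a_\lambda\otimes_{S(\g/\bor)}S(\q)$ be its quotient by the image of $\kk$ in $\g/\bor$. This is a graded $B_K$-module.

\begin{corollary}\label{cor:branching}
In the situation of Theorem \ref{thm:main}, for every simple $K$-module $L$ and every degree $s$,
\[\Hom_K\big(V_\lambda^c(s),L\big)\simeq\Hom_{B_K}\big(Q_\lambda(s),L\big).\]
In particular, $L$ occurs in $V_\lambda$ with multiplicity $\dim\Hom_{B_K}(Q_\lambda,L)$.
\end{corollary}
\begin{proof}
Put $Q'=(S(\q)/J_\lambda)\otimes\C_\lambda$. There are graded surjections of $B_K$-modules $Q'\to Q_\lambda\to S(\p)v_\lambda$, and the last space generates $V^c_\lambda$ under $K$. So we have injections
\[\Hom_K(V^c_\lambda,L)\hookrightarrow\Hom_{B_K}(Q_\lambda,L)\hookrightarrow\Hom_{B_K}(Q',L).\]
By definition $\tilde A_\lambda$ is induced from $(Q')^*$. Frobenius reciprocity and $A_\lambda=\tilde A_\lambda$ show that the composite is bijective.
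\end{proof}

\begin{corollary}
In the situation of Theorem \ref{thm:main}, let $\lambda\ne0$ be dominant. Then $\operatorname{Proj}\bigoplus_{n\ge0}(V^c_{n\lambda})^*$ is a flat degeneration of $G[v_\lambda]$. It is normal, it has rational singularities, and $K\ltimes\p$ acts on it with a dense orbit.
\end{corollary}
\begin{proof}
The part of $\R$ with $T$-weights in $\mathbb Z\lambda$ is a ring of invariants of a diagonalisable group. So it is finitely generated. It is free over $\C[t]$, which gives the flat family. Normality and rational singularities pass to invariants of reductive groups \cite{Bou87}. The image of $Y_0^\circ$ is a dense orbit.
\end{proof}

For the pairs in (II), the relations have a further symmetry. It gives a graded branching analogue of the tensor product inequality conjectured in \cite{CFS14} and proved in type {\tt A} by Speyer \cite{Spe26}.

\begin{corollary}
Let $(G,K)$ be a pair in {\rm (II)}. Let $\lambda$ and $\mu$ be dominant weights with $\lambda+\sigma\lambda=\mu+\sigma\mu$ and $|\langle\lambda-\sigma\lambda,\alpha^\vee\rangle|\le|\langle\mu-\sigma\mu,\alpha^\vee\rangle|$ for all roots $\alpha$. Then there is a graded surjection $V^c_\lambda\to V^c_\mu$.
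\end{corollary}
\begin{proof}
We have $L_\lambda\simeq L_\mu$. Since $\overline{\sigma x}=-\bar x$, the roots $\alpha$ and $\sigma\alpha$ contribute powers of the same elements to \eqref{eqn:relations}, up to scalars. So the relations depend only on the numbers $\min(\langle\lambda,\alpha^\vee\rangle,\langle\sigma\lambda,\alpha^\vee\rangle)$. By hypothesis, these are at least as large for $\lambda$ as for $\mu$.
\end{proof}

\begin{example}
Let $G=\SL_3$ and $K=\GL_2$, with signs $(+,-,+)$. The positive root of $K$ is $\alpha_1+\alpha_2$, and $\q$ has basis $f_1,f_2$. For $\lambda=a\omega_1+b\omega_2$ we have $J_\lambda=(f_1^{a+1},f_2^{b+1})$. Thus $V_\lambda^c$ has one simple summand of dimension $a+b-i-j+1$ in degree $i+j$, for each $0\le i\le a$ and $0\le j\le b$. These dimensions add up to $\frac12(a+1)(b+1)(a+b+2)=\dim V_\lambda$.
\end{example}

\begin{example}\label{exa:so3}
Let $G=\SL_3$, $K=\SO_3$ and $\lambda=\rho$. Both $\p$ and $L_\rho$ have dimension $5$, so $\p\otimes L_\rho$ has summands of dimensions $1,3,5,7,9$. The only relations of degree one in \eqref{eqn:relations} are those with $x\in\bor$. Their weights are at least the highest weight of $L_\rho$, so the summands of dimensions $1$ and $3$ survive. Hence $\dim M_\rho\ge9>\dim V_\rho$, and Theorem \ref{thm:A} does not extend to this pair.
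\end{example}

\begin{thebibliography}{BCHM10}
\bibitem[Bal20]{Bal20} G.~Balla, \emph{Symplectic PBW degenerate flag varieties; PBW tableaux and defining equations}, arXiv preprint, 2020.
\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Bou87]{Bou87} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).
\bibitem[Bro13]{Bro13} M.~Brown, \emph{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. 99 (2013).
\bibitem[BM15]{BM15} A.~Buch and L.~Mihalcea, \emph{Curve neighborhoods of Schubert varieties}, J. Differential Geom. 99 (2015).
\bibitem[CFS14]{CFS14} V.~Chari, G.~Fourier and D.~Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory 8 (2014).
\bibitem[DFA26]{DFA26} \emph{The dual fusion algebra: Algebraic properties and Schur positivity}, arXiv:2612.37094.
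\bibitem[EKW04]{EKW04} E.~J.~Elizondo, K.~Kurano and K.~Watanabe, \emph{The total coordinate ring of a normal projective variety}, J. Algebra 276 (2004).
\bibitem[FL99]{FL99} B.~Feigin and S.~Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem[Fei12]{Fei12} E.~Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta Math. 18 (2012).
\bibitem[FFL14]{FFL14} E.~Feigin, M.~Finkelberg and P.~Littelmann, \emph{Symplectic degenerate flag varieties}, Canad. J. Math. 66 (2014).
\bibitem[FFL11a]{FFL11a} E.~Feigin, G.~Fourier and P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011).
\bibitem[FFL11b]{FFL11b} E.~Feigin, G.~Fourier and P.~Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011).
\bibitem[Fou15]{Fou15} G.~Fourier, \emph{New homogeneous ideals for current algebras: filtrations, fusion products and Pieri rules}, Mosc. Math. J. 15 (2015).
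\bibitem[FK13]{FK13} G.~Fourier and D.~Kus, \emph{Demazure modules and Weyl modules: the twisted current case}, arXiv:1108.5960.
\bibitem[GOST15]{GOST15} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).
\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[KV16]{KV16} D.~Kus and R.~Venkatesh, \emph{Twisted Demazure modules, fusion product decomposition and twisted $Q$-systems}, arXiv:1409.1201.
\bibitem[LMP98]{LMP98} V.~Lakshmibai, V.~B.~Mehta and A.~J.~Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra 208 (1998).
\bibitem[LT11]{LT11} N.~Lauritzen and J.~F.~Thomsen, \emph{Maximal compatible splitting and diagonals of Kempf varieties}, arXiv:1004.2847.
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
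\bibitem[Spe26]{Spe26} D.~Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.
\end{thebibliography}
\end{document}
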